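\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\oF}{\overline{\mathcal F}}
\newcommand{\oL}{\overline{L}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}

\numberwithin{equation}{section}

\begin{document}

\title[The Borel Inequality for Killing Foliations]{A Short Proof of the Borel Inequality for Killing Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Goertsches and T\"oben proved that the total Betti number of the space of closed leaves of a Killing foliation is at most the total basic Betti number of the foliation, with equality exactly in the equivariantly formal case. We give a short proof of this result and of the localization theorem behind it. Distance functions and one partition of unity produce an explicit equivariant form which represents $1$ after localization and is supported near the closed leaves. This form yields an inverse of the restriction map, and the rest is linear algebra.
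\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The basic Betti numbers of a Killing foliation restrict the topology of its set of closed leaves. An irrational linear flow on $S^3$, for instance, has two closed leaves, and its basic Betti numbers add up to two. Molino's theory \cite{Molino} suggests why: the leaf closures of a Killing foliation $\F$ are the orbits of an abelian Lie algebra $\mfa$ of transverse Killing fields, so the union $C$ of the closed leaves resembles the fixed point set of a torus action.

Goertsches and T\"oben \cite{GT} made this precise by means of the equivariant basic cohomology $H^*_\mfa(M,\F)$. The purpose of this note is to give a simpler proof of their main theorem \cite[Theorem 1]{GT}. In the two statements below, $\F$ is a Killing foliation of codimension $q$ on a complete manifold $M$ whose space of leaf closures $M/\oF$ is compact. We prove (Theorem \ref{thm:main})

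\begin{thmintro}\label{intro:main}
The total Betti numbers satisfy
$$
\dim H^*(C/\F)=\dim H^*(C,\F)\leq \dim H^*(M,\F).
$$
They are all equal if and only if the $\mfa$-action is equivariantly formal.
\end{thmintro}

As in \cite{GT}, it is deduced from a localization theorem \cite[Theorem 5]{GT}, which we prove as well (Theorem \ref{thm:loc}).

\begin{thmintro}\label{intro:loc}
The restriction $H^*_\mfa(M,\F)\to H^*_\mfa(C,\F)$ becomes an isomorphism after tensoring with the field of fractions of $S(\mfa^*)$.
\end{thmintro}

We also cover the versions \cite[Theorems 5.2 and 5.5]{GT}, which assume only that there are finitely many isotropy algebras. In that generality the dimensions may be infinite, and equality implies formality only when they are finite, see Remark \ref{rem:infinite}. A transverse orientation is not needed.

The original proof passes through the transverse frame bundle to an $\mathbf{SO}(q)$-manifold and identifies the two equivariant cohomologies. It computes the cohomology of the isotropy strata by Cartan's theorem on free actions, and then runs a Mayer-Vietoris induction over chains of isotropy algebras. Theorem \ref{intro:main} follows with a spectral sequence and a criterion for its collapse. There are two later proofs of localization, both in wider settings. Lin and Sjamaar \cite{LS} treat all isometric transverse actions of abelian Lie algebras, using an orbit type stratification and the Mayer-Vietoris sequence. Caramello \cite{Caramello} proves both theorems for a class of singular Killing foliations, without orientability, by constructing a good cover by saturated sets that retract equivariantly onto leaf closures. His argument is the closest to ours.

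We use such retractions too, and obtain them from a comparison of two Jacobi fields. However, we never compute the cohomology of a stratum, of a member of a cover, or of an intersection. Instead we patch local one-forms into a single form $\theta$ with $d_\mfa\theta=d\theta+1-\chi$, where the function $\chi$ is supported near $C$. For $2n>q$ the form
$$
\tau=(1-d_\mfa\theta)^n=(\chi-d\theta)^n
$$
represents $1$ by the first expression and is supported near $C$ by the second. If $r$ is a retraction onto $C$, then $\beta\mapsto\tau\wedge r^*\beta$ is the inverse required in Theorem \ref{intro:loc}. Theorem \ref{intro:main} then comes down to the rank of one matrix. No stratification, Mayer-Vietoris argument or spectral sequence occurs, and we do not use the finite-dimensionality of basic cohomology \cite{ESH}. The frame bundle enters only through Molino's theorem, which is already needed to define $\mfa$.

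The underlying ideas come from compact group actions. Closed equivariant forms that represent $1$ and are supported near a zero set are Paradan's partitions of unity \cite{Paradan}, which build on the method of Berline and Vergne \cite{BV}. Paradan's forms have generalized functions as coefficients. To get rational coefficients we use that a linear form vanishing on an isotropy algebra is zero in the equivariant cohomology of the orbit, as in \cite[Section 3]{AB}. The matrix is the differential of the minimal Hirsch-Brown model, see \cite{AP}.

Section \ref{sec:killing} fixes notation and states the classical results we rely on; no result of \cite{GT}, \cite{LS} or \cite{Caramello} is used. In Section \ref{sec:distance} we construct retractions and partitions of unity. Theorem \ref{intro:loc} is proved in Section \ref{sec:loc}, and Theorem \ref{intro:main} in Section \ref{sec:betti}.

\section{Killing foliations}\label{sec:killing}

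\subsection{The structural Killing algebra}
Throughout, $\F$ is a Riemannian foliation of codimension $q$ on a connected manifold $M$ with a complete bundle-like metric. Thus $\F$ is locally given by Riemannian submersions, whose targets we call \emph{local quotients}. We write $g$ for the induced metric on $TM/T\F$. Basic forms, transverse fields and transverse Killing fields are the objects that come locally from forms, vector fields and Killing fields on the local quotients. A vector field on $M$ is \emph{foliate} if its class modulo $T\F$ is a transverse field, and \emph{horizontal} if it is orthogonal to the leaves. A geodesic that is horizontal at one point is horizontal everywhere and projects to geodesics of the local quotients \cite{Reinhart1959}. A set is \emph{saturated} if it is a union of leaves. Submanifolds are embedded, and may have components of different dimensions.

We assume that $\F$ is a \emph{Killing foliation}, i.e., that its Molino sheaf is constant. The space $\mfa$ of global sections of this sheaf is the \emph{structural Killing algebra}. All we need to know about it is the following.

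\begin{thm}[{\cite[Theorem 5.2, Section 5.5, Appendix D]{Molino}, \cite{Salem}}]\label{thm:molino}
The space $\mfa$ is a finite-dimensional abelian Lie algebra of transverse Killing fields.
\begin{enumerate}
\item The leaf closures form a partition $\oF$ of $M$ into submanifolds, and $T_p\oL/T_pL=\{X_p\mid X\in\mfa\}$ for every leaf $L$ and every $p\in L$.
\item On a transversal, the local flows of the elements of $\mfa$ belong to the $C^1$-closure of the holonomy pseudogroup.
\end{enumerate}
\end{thm}

Basic forms are holonomy invariant, so (2) gives
\begin{equation}\label{eq:invariant}
L_X\omega=0\qquad\text{for all $X\in\mfa$ and all basic forms $\omega$ on $M$}.
\end{equation}
Let $\mfa_p=\{X\in\mfa\mid X_p=0\}$ be the isotropy algebra at $p$. By (1), the union of the closed leaves is $C=\{p\mid\mfa_p=\mfa\}$. Killing fields are linear in normal coordinates centered at a common zero. Applying this in the local quotients, we see that $C$ is a closed saturated submanifold.

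\begin{lemma}\label{lem:orbifold}
The basic cohomology $H^*(C,\F)$ is isomorphic to the real cohomology $H^*(C/\F)$. It is finite-dimensional if $M/\oF$ is compact.
\end{lemma}
\begin{proof}
This is the same classical argument as in \cite{GT}. If all leaves of a foliation with a complete bundle-like metric are closed, then the leaf space is an orbifold, with charts given by transverse discs modulo their finite holonomy groups (\cite{Reinhart1961}; compare \cite[Proposition 3.7]{Molino}). This applies to the components of $C$, and identifies basic forms on $C$ with orbifold forms on $C/\F$. The de Rham cohomology of an orbifold is the real cohomology of the underlying space, which is finite-dimensional if that space is compact (\cite{Satake}, \cite[Section 2.1]{ALR}). Finally, $C/\F$ is closed in $M/\oF$.
\end{proof}

\subsection{The Cartan complex}
Let $S=S(\mfa^*)$ be the ring of polynomials on $\mfa$, with $\mfa^*$ in degree two, and let $Q$ be its field of fractions. Unmarked tensor products are over $\RR$. Choose dual bases $X_j$ of $\mfa$ and $u_j$ of $\mfa^*$, and denote the algebra of basic forms by $\Omega(M,\F)$. By \eqref{eq:invariant}, the Cartan complex is
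$$
\Omega_\mfa(M,\F)=S\otimes\Omega(M,\F),\qquad d_\mfa=d+\sum_j u_j\, i_{X_j}.
$$
Here $d_\mfa$ is an odd derivation with $d_\mfa^2=\sum_j u_jL_{X_j}=0$, and its cohomology is $H^*_\mfa(M,\F)$. The action is \emph{equivariantly formal} if this $S$-module is isomorphic to $S\otimes H^*(M,\F)$. As localization is exact,
$$
\widehat H^*_\mfa(M,\F):=Q\otimes_S H^*_\mfa(M,\F)
$$
is the cohomology of $\widehat\Omega_\mfa(M,\F):=Q\otimes\Omega(M,\F)$. We use the same notation for saturated open sets, and for closed saturated submanifolds, to which $\mfa$ is tangent by Theorem \ref{thm:molino}. On $C$ we have $d_\mfa=d$, so that
\begin{equation}\label{eq:onC}
\widehat H^*_\mfa(C,\F)=Q\otimes H^*(C,\F).
\end{equation}

\section{Distance functions}\label{sec:distance}

Let $f$ be a smooth map from an open subset of $M$ to $M$. We call $f$ \emph{equivariant} if, for every $X\in\mfa$, its differential sends each vector representing $X_x$ to a vector representing $X_{f(x)}$. The case $X=0$ says that $df(T\F)\subset T\F$. Hence $f$ maps plaques into leaves, and $f^*$ preserves basic forms and commutes with all $i_X$.

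\begin{lemma}\label{lem:exp}
Let $R$ be a horizontal foliate field on an open subset of $M$, and put $f(x)=\exp_xR_x$. Then $f$ maps plaques into leaves. If $R$ commutes with $\mfa$ in the local quotients, then $f$ is equivariant.
\end{lemma}
\begin{proof}
Let $X\in\mfa$ commute with $R$ in the local quotients; for the first claim take $X=0$. Let $c$ be a curve such that $c'(0)$ represents $X_x$. The geodesics $\gamma_s(t)=\exp(tR_{c(s)})$ are horizontal. So their variation field $J$ along $\gamma_0$, taken modulo $T\F$, is a Jacobi field in every local quotient. The same holds for the restriction of the Killing field $X$ to $\gamma_0$. In a local quotient at $x$ we have $J(0)=X_x$ and $J'(0)=\nabla_XR=\nabla_RX$. The two Jacobi fields have the same initial data, so they agree along all of $\gamma_0$. At $t=1$ this says that $df(c'(0))$ represents $X_{f(x)}$.
\end{proof}

A first consequence is the familiar equidistance of the leaves. We write $\delta_A$ for the distance to a nonempty set $A\subset M$.

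\begin{lemma}\label{lem:dist}
If $A$ is closed and saturated, then $\delta_A$ is constant on leaf closures.
\end{lemma}
\begin{proof}
Let $t\mapsto\exp(tv)$, $0\le t\le 1$, be a shortest geodesic from a point $x$ to $A$. It is orthogonal to the leaf through its end point, so $v$ is horizontal. Extend $v$ to a horizontal foliate field $R$ near $x$. For $y$ in the plaque of $x$ we have $|R_y|=|v|$, and $\exp_yR_y\in A$ by Lemma \ref{lem:exp}. Thus $\delta_A(y)\le\delta_A(x)$. It follows that each set $\{\delta_A\le c\}$ meets each leaf in an open and closed subset of that leaf. So $\delta_A$ is constant on the leaves, and by continuity on their closures.
\end{proof}

\begin{prop}\label{prop:retract}
Let $N$ be a closed saturated submanifold. There are a saturated open neighborhood $U$ of $N$, an equivariant retraction $r:U\to N$ and an $S$-linear map $\kappa:\Omega_\mfa(M,\F)\to\Omega_\mfa(U,\F)$ such that $\delta_N^2$ is smooth on $U$ and
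\begin{equation}\label{eq:homotopy}
\omega|_U-r^*(\omega|_N)=d_\mfa\kappa\omega+\kappa d_\mfa\omega .
\end{equation}
\end{prop}
\begin{proof}
If $N$ is empty, take $U$ empty. Otherwise write $\delta=\delta_N$ and let $U$ be the largest open set on which $\delta^2$ is smooth. It contains $N$ by the ordinary tubular neighborhood theorem. It is saturated because, by Lemma \ref{lem:dist}, $\delta$ depends only on the transverse coordinates of a foliation chart.

The field $R=\frac12\grad\delta^2$ on $U$ is horizontal and foliate. It commutes with $\mfa$ in the local quotients, since the elements of $\mfa$ are Killing fields tangent to the leaf closures and therefore preserve $\delta^2$. By Lemma \ref{lem:exp},
$$
h_t:U\to M,\qquad h_t(x)=\exp_x\big((t-1)R_x\big),\qquad 0\le t\le 1,
$$
is a smooth family of equivariant maps. The map $h_1$ is the inclusion, and $h_0$ fixes $N$ pointwise. For $x\in U\setminus N$, the $1$-Lipschitz function $\delta$ decreases at unit rate along a shortest unit speed geodesic from $x$ to $N$. This geodesic therefore has initial vector $-\grad\delta$, and so it ends at $h_0(x)$. Hence $r=h_0$ is a retraction onto $N$.

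Let $\kappa$ be the usual homotopy operator,
$$
(\kappa\omega)(v_1,\dots,v_k)=\int_0^1\omega\big(\partial_th_t,dh_t(v_1),\dots,dh_t(v_k)\big)\,dt,
$$
which satisfies $h_1^*-h_0^*=d\kappa+\kappa d$. If $\omega$ is basic and $v$ represents $X_x$, then equivariance gives $i_v\kappa\omega=-(\kappa i_X\omega)_x$. Taking $X=0$, we see that vectors in $T\F$ annihilate $\kappa\omega$, and also $d\kappa\omega=h_1^*\omega-h_0^*\omega-\kappa d\omega$. So $\kappa\omega$ is basic. As $\kappa$ anticommutes with every $i_X$, its $S$-linear extension satisfies \eqref{eq:homotopy}.
\end{proof}

\begin{lemma}\label{lem:partition}
For every cover of $M$ by saturated open sets there is a locally finite partition of unity by smooth basic functions, each supported in a member of the cover. It can be chosen finite if $M/\oF$ is compact.
\end{lemma}
\begin{proof}
Let $p$ lie in the member $V$ of the cover, and let $N$ be the leaf closure through $p$. After intersecting $V$ with the set $U$ of Proposition \ref{prop:retract}, we may assume that $\delta_N^2$ is smooth on $V$. By Lemma \ref{lem:dist}, applied to $M\setminus V$ if this set is nonempty, $V$ contains $\{\delta_N\le\varepsilon\}$ for some $\varepsilon>0$. Composing $\delta_N^2$ with a cutoff function, we obtain a smooth basic function $\psi:M\to[0,1]$ with support in $V$ which equals $1$ on $\{\delta_N<\varepsilon/2\}$. Countably many open sets of the latter kind cover $M$, and finitely many do if $M/\oF$ is compact. If $\psi_1,\psi_2,\ldots$ are the corresponding functions, put $\varphi_i=\psi_i\prod_{j<i}(1-\psi_j)$.
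\end{proof}

\section{Localization to the closed leaves}\label{sec:loc}

From now on we assume:
\begin{equation}\label{eq:finite}
\text{$M/\oF$ is compact, or there are only finitely many isotropy algebras.}
\end{equation}

\begin{prop}\label{prop:tau}
For every saturated open set $U\supset C$, the class $1\in\widehat H^*_\mfa(M,\F)$ has an even representative $\tau\in\widehat\Omega_\mfa(M,\F)$ with support in $U$.
\end{prop}
\begin{proof}
For $p\notin C$ choose a nonzero $\alpha_p\in\mfa^*$ that vanishes on $\mfa_p$, making the same choice for points with the same isotropy algebra. The symmetric form $(X,Y)\mapsto g(X_p,Y_p)$ on $\mfa$ has kernel $\mfa_p$. So there is $Y\in\mfa$ with $g(X_p,Y_p)=\alpha_p(X)$ for all $X\in\mfa$. The function $g(X,Y)$ is basic, and hence equals $\alpha_p(X)$ on the whole leaf closure through $p$. Let $r_p$ be the retraction of a neighborhood $U_p$ onto this leaf closure given by Proposition \ref{prop:retract}. Then $\sigma_p=r_p^*\big(g(\cdot,Y)\big)$ is a basic one-form on $U_p$, and by equivariance
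\begin{equation}\label{eq:sigma}
i_X\sigma_p=\alpha_p(X)\qquad\text{for all }X\in\mfa.
\end{equation}

Apply Lemma \ref{lem:partition} to the cover of $M$ by $U$ and the $U_p$. Collecting the functions supported in $U$ into one function $\chi$, we obtain $1=\chi+\sum_i\varphi_i$ with $\supp\chi\subset U$ and $\supp\varphi_i\subset U_{p_i}$. By \eqref{eq:finite} only finitely many different $\alpha_{p_i}$ occur, so
$$
\theta=\sum_i\frac{\varphi_i\,\sigma_{p_i}}{\alpha_{p_i}}
$$
is an element of $Q\otimes\Omega^1(M,\F)$. From \eqref{eq:sigma} we get $d_\mfa\theta=d\theta+\sum_i\varphi_i=d\theta+1-\chi$. Fix an integer $n$ with $2n>q$ and put
$$
\tau=(1-d_\mfa\theta)^n=(\chi-d\theta)^n .
$$
This form is $d_\mfa$-closed and represents $1$, because the same is true of $1-d_\mfa\theta$. Outside $\supp\chi$ it equals $(-d\theta)^n$, which is zero since basic forms of degree greater than $q$ vanish.
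\end{proof}

\begin{thm}\label{thm:loc}
Let $\F$ be a Killing foliation on a complete manifold $M$ satisfying \eqref{eq:finite}. Then restriction is an isomorphism $\widehat H^*_\mfa(M,\F)\to\widehat H^*_\mfa(C,\F)$.
\end{thm}
\begin{proof}
Take $U$, $r$ and $\kappa$ from Proposition \ref{prop:retract} with $N=C$, and $\tau$ from Proposition \ref{prop:tau}. The product of $\tau$ with a basic form on $U$ extends by zero to $M$. Thus we have a chain map
$$
e:\widehat\Omega_\mfa(C,\F)\to\widehat\Omega_\mfa(M,\F),\qquad e(\beta)=\tau\wedge r^*\beta .
$$
For $d_\mfa$-closed forms $\beta$ on $C$ and $\omega$ on $M$ we find, using \eqref{eq:homotopy},
$$
e(\beta)|_C=\tau|_C\wedge\beta,\qquad e(\omega|_C)=\tau\wedge\omega-d_\mfa(\tau\wedge\kappa\omega).
$$
Since $\tau$ and $\tau|_C$ represent $1$, the map $e$ inverts the restriction in cohomology.
\end{proof}

\begin{ex}
Consider the flow on $S^3\subset\CC^2$ that rotates the arguments $\phi_1,\phi_2$ of the coordinates with rationally independent speeds $s_1,s_2$. Off the two closed leaves, $\sigma=s_2\,d\phi_1-s_1\,d\phi_2$ is a closed basic form, and $u(X)=i_X\sigma$ defines a generator $u$ of $\mfa^*$. If $\chi$ is a basic function equal to $1$ near $C$, we can take $\theta=(1-\chi)\sigma/u$ and $n=2$. This gives $\tau=\chi^2+d(\chi^2)\wedge\sigma/u$.
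\end{ex}

\section{The total basic Betti number}\label{sec:betti}

It remains to compare $H^*_\mfa(M,\F)$ with $H:=H^*(M,\F)$. We do so with the minimal Hirsch-Brown model, which can be constructed directly.

\begin{lemma}\label{lem:model}
There is an $S$-linear differential $D$ on $S\otimes H$ whose cohomology is isomorphic to $H^*_\mfa(M,\F)$ as a graded $S$-module.
\end{lemma}
\begin{proof}
Let $E$ be a graded complement of the closed forms in $\Omega(M,\F)$, and identify $H$ with a graded complement of the exact forms in the closed ones. Then $\Omega(M,\F)=H\oplus E\oplus dE$, and $d$ is injective on $E$. Let $\Phi$ be the $S$-linear endomorphism of $\Omega_\mfa(M,\F)$ that fixes $H\oplus E$ pointwise and sends $d\eta$ to $d_\mfa\eta$ for $\eta\in E$. Since $\Phi-\id$ lowers the form degree, it is nilpotent, and so $\Phi$ is invertible. Therefore
$$
\Omega_\mfa(M,\F)=(S\otimes H)\oplus(S\otimes E)\oplus d_\mfa(S\otimes E),
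$$
and $d_\mfa$ is injective on $S\otimes E$. The last two summands thus form an acyclic subcomplex. The quotient by it is the required complex $(S\otimes H,D)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\F$ be a Killing foliation on a complete manifold $M$ satisfying \eqref{eq:finite}. Then
$$
\dim H^*(C/\F)=\dim H^*(C,\F)\le\dim H^*(M,\F),
$$
with equality if the $\mfa$-action is equivariantly formal. Conversely, suppose that equality holds and that the common value is finite, the latter being automatic if $M/\oF$ is compact. Then the action is equivariantly formal.
\end{thm}
\begin{proof}
The first equality and the assertion about finiteness are Lemma \ref{lem:orbifold}. By \eqref{eq:onC}, Theorem \ref{thm:loc} and Lemma \ref{lem:model},
$$
\dim H^*(C,\F)=\dim_Q\widehat H^*_\mfa(M,\F)=\dim_Q H^*(Q\otimes H,D)\le\dim H .
$$
If the action is equivariantly formal, then $\widehat H^*_\mfa(M,\F)\cong Q\otimes H$, and equality holds. If $\dim H$ is finite, the third term equals $\dim H-2\rk D$. Equality then forces $D=0$, which gives $H^*_\mfa(M,\F)\cong S\otimes H$.
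\end{proof}

\begin{rem}\label{rem:infinite}
The finiteness condition in the converse is implicit in the rank count that proves \cite[Theorem 5.5]{GT}, and it cannot be dropped. Remove from $\RR^3$ the integer points of the $z$-axis and the unit circle in the plane $z=0$. Give the complement a complete metric invariant under rotations about the axis, and let $(M,\F)$ be the suspension of an irrational rotation. Then $\dim\mfa=1$, and the basic forms are the rotation invariant forms on this complement. As $C/\F$ consists of infinitely many intervals, both $H^*(C,\F)$ and $H^*(M,\F)$ have the dimension of the continuum. But the form $d\arg(x^2+y^2-1+iz)$ is $d_\mfa$-closed, is not exact, and becomes exact on $C$. By Theorem \ref{thm:loc} it defines a nonzero torsion class, so the action is not equivariantly formal.
\end{rem}

\end{document}
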